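\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb,mathtools,mathrsfs,enumitem}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{innerthm}{Theorem}
\newenvironment{letterthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{step}{Step}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
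\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fq}{\mathfrak{q}}

\begin{document}
\title[Moving Seshadri constants and jet ampleness]{Moving Seshadri constants and jet ampleness:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Murayama's criterion states that if the moving Seshadri constants of a Cartier divisor $L$ on a normal projective $n$-fold exceed $n+\ell$ at finitely many $F$-injective points, then $\omega_X(L)$ is $\ell$-jet ample at those points. We give a short proof over an arbitrary field, including the assertion about Schwede's canonical linear system. Apart from standard facts, it rests on one lemma of linear algebra, of Faltings--W\"ustholz type, which we prove. Our proof also covers jets supported at several points, for which the original argument appears to need a larger bound.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
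\tableofcontents

\section{Introduction}

\subsection{Background}
Let $L$ be an ample divisor on a smooth complex projective variety $X$ of dimension $n$. Demailly showed that $K_X+L$ generates $\ell$-jets at a point $x$ if the Seshadri constant $\varepsilon(L;x)$ exceeds $n+\ell$, and that $K_X+L$ is very ample if $\varepsilon(L;x)>2n$ everywhere (see \cite{Dem92} and \cite[Proposition 5.1.19]{Laz04}). In positive characteristic, Musta\c{t}\u{a} and Schwede \cite{MS14} and Murayama \cite{Mur18} obtained the same bounds, with the trace of Frobenius in place of vanishing theorems.

The following notion, due to Beltrametti and Sommese \cite{BS93}, treats jets and separation of points together.

\begin{definition}
Let $\sF$ be a coherent sheaf on a projective variety $X$ and let $Z=\{x_1,\ldots,x_r\}$ be a set of $r$ closed points. A subspace $V\subseteq H^0(X,\sF)$ is \textsl{$\ell$-jet ample at $Z$} if it surjects onto $H^0(X,\sF\otimes\cO_X/\prod_i\fm_{x_i}^{\ell_i})$ whenever the integers $\ell_i\ge0$ have sum $\ell+1$. If $V=H^0(X,\sF)$, we say this of $\sF$. We omit ``at $Z$'' if the condition holds for all $Z$.
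\end{definition}

\subsection{Main results}
We prove the main theorem of \cite{Mur24}, in the generality stated there. Moving Seshadri constants are recalled in Definition \ref{def:moving}.

\begin{letterthm}{A}[{cf.\ \cite[Theorem A]{Mur24}}]
Let $L$ be a Cartier divisor on a normal projective variety $X$ of dimension $n$ over a field $k$, and fix an integer $\ell\ge0$. Let $Z$ be a finite set of closed points such that, for each $x\in Z$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X$ is $F$-injective at $x$ (in characteristic $p>0$) or of dense $F$-injective type at $x$ (in characteristic zero), and
\item $\varepsilon(\lVert L\rVert;x)>n+\ell$.
\end{enumerate}
Then $\omega_X(L)$ is $\ell$-jet ample at $Z$. If $k$ is $F$-finite of characteristic $p>0$, then so is $S^0(X,\omega_X(L))$.
\end{letterthm}

The example of $\cO(n+\ell)$ on $\mathbf{P}^n$ shows that the bound is optimal.

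\subsubsection*{Comparison with the original argument}
The argument in \cite{Mur24} develops augmented base loci over arbitrary fields, identifies three definitions of moving Seshadri constants, and compares them with Frobenius--Seshadri constants. It uses Fujita vanishing, the Nakai--Moishezon criterion for real divisors, Birkar's theorem on augmented base loci, and the gamma construction. We need none of these.

That argument also appears to be incomplete when two or more of the $\ell_i$ are positive. The inequality checked in \cite[\S4.5]{Mur24} is $\varepsilon_F^{\ell_i-1}(L;x_i)>\ell_i$, where $\varepsilon_F$ denotes a Frobenius--Seshadri constant. The results of \cite[\S4.4]{Mur24} that are then invoked need this inequality for $\frac{\ell_i}{\ell+1}L$ in place of $L$. The estimates given there supply it when
\[
  \varepsilon\bigl(\lVert L\rVert;x_i\bigr)>\frac{(\ell+1)(n-1+\ell_i)}{\ell_i}.
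\]
The right-hand side is $n+\ell$ for a single point, but it is $n(\ell+1)$ when $\ell_i=1$. For two reduced points one recovers the classical bound $2n$ rather than $n+1$. We know of no other proof of Theorem A for several points. For a single point, our proof becomes much shorter still (Remark \ref{rem:onepoint}).

\subsubsection*{Our approach}
If jet ampleness fails, the trace of Frobenius produces a nonzero Artinian quotient $R/J_q$ of an affine coordinate ring $R$ of $X$ for each $q=p^e$. To reach a contradiction we need a nonzero element of $R/J_q$ that has small degree and is killed by a bounded power of the ideal of $Z$. We measure vanishing at $x_i$ by a weighted order in which one general coordinate has weight $(\ell+1)/\ell_i$, and we take the subspace of $R/J_q$ that maximizes the mean of order minus degree. If these subspaces were not all killed by one power of the ideal of $Z$, a comparison of Hilbert functions would let us increase the maximum.

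Several ideas are borrowed. The use of the trace together with the pigeonhole principle for Frobenius powers comes from \cite{MS14,Mur18,Mur24}. Lemma \ref{lem:slope} is a form of the tensor product theorem of Faltings and W\"ustholz \cite{FW94}. We prove it with Kempf's optimal filtrations \cite{Kem78}, following the method of Faltings \cite{Fal95} and Totaro \cite{Tot96}; see \cite{And11} for another elementary approach. Counting sections on a subvariety in order to cut it down is the method of Angehrn--Siu \cite{AS95} and Helmke \cite{Hel97}. Averaging orders over adapted bases is familiar from K-stability \cite{FO18,BJ20,AZ22}. The recent preprint \cite{OAI26} on Fujita's freeness conjecture also optimizes such an average, over valuations in characteristic zero, and shows that the optimizer is centered at a point.

\subsubsection*{Effective Fujita-type bounds}
As in \cite{Mur24}, Theorem A yields effective statements.

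\begin{letterthm}{B}[{cf.\ \cite[Theorems D and E]{Mur24}}]
Let $A$ and $L$ be ample divisors on a smooth projective variety $X$ of dimension $n$ over an algebraically closed field. Suppose that $P$ is an ample and globally generated divisor, or that $n=2$ and $P=K_X+4L$. Then $\omega_X((n+\ell)P+A)$ is $\ell$-jet ample for every $\ell\ge0$. In positive characteristic, so is $S^0(X,\omega_X((n+\ell)P+A))$.
\end{letterthm}

\subsection*{Outline}
The linear algebra is in \S\ref{sect:slopes}. In \S\ref{sect:seshadri} we extract from the definition of moving Seshadri constants the two facts that we use. Theorem A is proved in \S\ref{sect:frobenius} and Theorem B in \S\ref{sect:effective}.

\subsection*{Notation}
Varieties are integral and of positive dimension. This loses nothing in Theorem A, since the components of a normal scheme can be treated separately and the case of a point is trivial. We write $\omega_X$ for the dualizing sheaf and $\omega_X(D)$ for $\omega_X\otimes\cO_X(D)$.

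In characteristic $p>0$, the letter $q$ denotes a power $p^e$, and $\fa^{[q]}$ is the ideal generated by the $q$-th powers of the elements of $\fa$. A field $k$ is \textsl{$F$-finite} if $[k:k^p]<\infty$. Over such a field, the trace of Frobenius gives additive maps
\[
  \Phi^e\colon\omega_X(qL)\longrightarrow\omega_X(L),\qquad \Phi^e(f^q\sigma)=f\,\Phi^e(\sigma).
\]
Their images on global sections form a descending chain of $k$-subspaces, whose stable value is Schwede's space $S^0(X,\omega_X(L))$ \cite{Sch14}.

We say that $X$ is \textsl{$F$-injective} at $x$ if Frobenius acts injectively on the local cohomology modules of $\cO_{X,x}$. Over an $F$-finite field, local duality then shows that every $\Phi^e$ is surjective at $x$. In characteristic zero, take a model of $(X,x)$ over a finitely generated $\ZZ$-algebra $T\subseteq k$. Then $X$ is of \textsl{dense $F$-injective type} at $x$ if, over a dense set of closed points of $\Spec T$, the fiber of $X$ is $F$-injective along the fiber of $x$. This property persists when $T$ is enlarged.

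\section{Filtrations and slopes}\label{sect:slopes}
In this section $k$ is an infinite field and all vector spaces are finite-dimensional.

\subsection{Filtrations}
A \textsl{filtration} on $V$ is a function $\nu\colon V\to\RR\cup\{\infty\}$, infinite exactly at $0$, such that each set $V^{\nu\ge x}=\{v\mid\nu(v)\ge x\}$ is a subspace. A basis is \textsl{adapted} to $\nu$ if each of these subspaces is spanned by basis vectors. Arbitrary real values on a basis determine a filtration to which that basis is adapted. Any two filtrations have a common adapted basis, by the Bruhat decomposition. For a subspace $V'\subseteq V$, we write $\nu[V']$ for the sum of the values of $\nu$ on an adapted basis of $V'$.

Fix a vector space $\Xi$ of parameters. A statement holds for \textsl{general} $\xi$ if it holds on a nonempty Zariski open subset of $\Xi$.

\begin{definition}
A \textsl{weighted space} is a vector space $V$ with a filtration $-\deg$ and filtrations $\ord_\xi$ for $\xi\in\Xi$, such that for each subspace $V'$ the number $\ord_\xi[V']$ has a constant value $\ord[V']$ for general $\xi$. Writing $\deg[V']=-(-\deg)[V']$, we define the \textsl{slope} of a nonzero subspace $V'$ by
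\[
  \mu(V')=\frac{\ord[V']-\deg[V']}{\dim V'}.
\]
We call $V\ne0$ \textsl{semistable} if $\mu(V')\le\mu(V)$ for all nonzero $V'\subseteq V$.
\end{definition}

Note that a subspace of maximal slope is semistable.

\subsection{Slopes of products}

\begin{lemma}[{cf.\ \cite{FW94,Fal95,Tot96}}]\label{lem:slope}
Let $U,W,Q$ be weighted spaces, with $U$ and $W$ semistable. Let $U\times W\to Q$, $(u,w)\mapsto uw$, be a nonzero bilinear map such that
\[
  \ord_\xi(uw)\ge\ord_\xi(u)+\ord_\xi(w)\qquad\text{and}\qquad\deg(uw)\le\deg(u)+\deg(w)
\]
for all $u,w,\xi$. Then $Q$ has a nonzero subspace of slope at least $\mu(U)+\mu(W)$.
\end{lemma}

\begin{proof}
Say that a triple of filtrations $\nu=(\nu_U,\nu_W,\nu_Q)$ has \textsl{gain $\gamma$} if $\nu_Q(uw)\ge\nu_U(u)+\nu_W(w)+\gamma$ for all $u,w$. In adapted bases $(u_i)$, $(w_j)$, $(z_h)$, this means that
\begin{equation}\label{eq:gain}
  \nu_Q(z_h)\ge\nu_U(u_i)+\nu_W(w_j)+\gamma\quad\text{whenever $z_h$ occurs in $u_iw_j$.}
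\end{equation}
Among the triples of gain $1$, choose $\alpha$ minimizing the sum of the squares of its values on adapted bases. A minimizer exists because, as the bases vary, \eqref{eq:gain} defines only finitely many nonempty closed polyhedra of values. On nonzero vectors we have $\alpha_U,\alpha_W\le0\le\alpha_Q$, since replacing a value of the wrong sign by $0$ preserves \eqref{eq:gain}.

Let $\nu$ have gain $0$, and choose bases adapted to both $\alpha$ and $\nu$. For $\eta>0$, the values $\alpha+\eta\nu$ on these bases define a triple of gain $1$. By minimality, $\sum_v\alpha(v)\nu(v)\ge0$, where $v$ runs over the three bases. Let $x_U,x_W$ be lower bounds for $\alpha_U,\alpha_W$, and put $x_Q=0$. The last inequality can be written without reference to the bases as
\begin{equation}\label{eq:variation}
  \sum_{V\in\{U,W,Q\}}\biggl(x_V\,\nu[V]+\int_{x_V}^\infty\nu\bigl[V^{\alpha\ge x}\bigr]\,dx\biggr)\ge0.
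\end{equation}

The constant triple $\nu=(1,1,2)$ gives $\alpha[U]+\alpha[W]+2\alpha[Q]\ge0$. If $\alpha_Q$ vanished on all nonzero vectors, then so would $\alpha_U$ and $\alpha_W$. This is impossible because $\alpha$ has gain $1$ and the product is nonzero. Hence $Q^{\alpha\ge x}\ne0$ for small $x>0$.

Put $c_U=\mu(U)$, $c_W=\mu(W)$ and $c_Q=c_U+c_W$. For $V'\subseteq V$ put $\chi(V')=\ord[V']-\deg[V']-c_V\dim V'$. Choose $\xi$ general for the finitely many subspaces $V^{\alpha\ge x}$. The triples $\ord_\xi$ and $(-\deg-c_V)_V$ have gain $0$, and adding their inequalities \eqref{eq:variation} gives \eqref{eq:variation} with $\chi$ in place of $\nu$. The terms for $U$ and $W$ are at most $0$, since $\chi(U)=\chi(W)=0$ and $\chi\le0$ on their subspaces. Therefore $\int_0^\infty\chi(Q^{\alpha\ge x})\,dx\ge0$, and some nonzero $Q^{\alpha\ge x}$ has slope at least $c_Q$.
\end{proof}

\section{Moving Seshadri constants}\label{sect:seshadri}
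In this section $L$ is a Cartier divisor on a normal projective variety $X$ of dimension $n$ over an arbitrary field.

\subsection{The definition}
Let $\pi$ be the blowup of a closed point $x$ on a projective variety, with exceptional divisor $G$. The Seshadri constant $\varepsilon(A;x)$ of an ample $\QQ$-Cartier divisor $A$ is the supremum of the $t$ for which $\pi^*A-tG$ is nef.

\begin{definition}[{\cite[Definition 6.1]{ELMNP09}, \cite[\S3.2]{Mur24}}]\label{def:moving}
Consider birational morphisms $f\colon X'\to X$, with $X'$ projective, that are isomorphisms over a neighborhood of the closed point $x$. Consider also numerical equivalences $f^*L\equiv A+E$, where $A$ is an ample $\QQ$-Cartier divisor and $E$ is a nonnegative real combination of effective Cartier divisors missing $f^{-1}(x)$. The \textsl{moving Seshadri constant} $\varepsilon(\lVert L\rVert;x)$ is the supremum of $\varepsilon(A;f^{-1}(x))$ over these data, or $0$ if there are none.
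\end{definition}

\subsection{Generation of jets}
The next lemma is the easy half of the description of Seshadri constants by jets in \cite{Dem92,ELMNP09,Mur24}, with its usual proof.

\begin{lemma}\label{lem:jets}
Let $t$ be a rational number with $0<t<\varepsilon(\lVert L\rVert;x)$, and let $D$ be a Cartier divisor. For all sufficiently large and divisible $m$, the global sections of $\cO_X(mL-D)$ surject onto $\cO_X(mL-D)\otimes\cO_X/\fm_x^{mt}$.
\end{lemma}

\begin{proof}
Choose $f$, $A$, $E$ with $\varepsilon(A;x')>t$, where $x'=f^{-1}(x)$. Passing to the reduction of $X'$, we may assume that $X'$ is integral. The numerical class of $E$ is rational, so we can make the coefficients of $E$ rational and nonnegative without changing that class. We then replace $A$ by the numerically equivalent divisor $f^*L-E$.

Let $\pi\colon Y\to X'$ be the blowup of $x'$. The divisor $\pi^*A-sG$ is ample for small $s>0$ and nef for some $s>t$, so it is ample for $s=t$. Also $\RR\pi_*\cO_Y(-jG)=\fm_{x'}^j$ for $j\gg0$. For large and divisible $m$, Serre vanishing therefore gives
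\[
  H^1\bigl(X',\fm_{x'}^{mt}\otimes\cO_{X'}(mA-f^*D)\bigr)=H^1\bigl(Y,\cO_Y(m(\pi^*A-tG)-\pi^*f^*D)\bigr)=0.
\]
Thus the sections of $mA-f^*D$ realize all jets modulo $\fm_{x'}^{mt}$. Multiply them by the equation of $mE$, which is a unit at $x'$, and use $f_*\cO_{X'}=\cO_X$.
\end{proof}

\begin{corollary}\label{cor:setup}
Let $x_1,\ldots,x_r$ be distinct closed points with ideals $\fm_i$, and suppose that $\varepsilon(\lVert L\rVert;x_i)>n+\ell$ for all $i$. Then there are an integer $m\ge1$ and a multiple $b>m(n+\ell)$ of $\ell+1$ such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{it:jets} $H^0(X,\cO_X(mL))$ surjects onto $\cO_X(mL)\otimes\cO_X/\fm_i^{b+2}$ for each $i$.
\item\label{it:affine} For some $\theta\in H^0(X,\cO_X(mL))$, the open set $X_\theta=\{\theta\ne0\}$ is affine and contains the zero locus of every $\fm_i$.
\end{enumerate}
\end{corollary}

\begin{proof}
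Fix a rational $t>n+\ell$ smaller than all the $\varepsilon(\lVert L\rVert;x_i)$, and take $m$ large and divisible. Lemma \ref{lem:jets} with $D=0$ gives \ref{it:jets} for $b=mt-2(\ell+1)$. Next let $H$ be a fixed ample divisor having sections $h_i$ with $h_i(x_j)\ne0$ exactly when $i=j$. The lemma with $D=2H$ gives sections $\tau_i$ of $mL-2H$ with $\tau_i(x_i)\ne0$. Put $h=\sum h_i$ and $\theta=h\sum\tau_ih_i$. Then $\theta$ vanishes at no $x_i$. The set $X_\theta$ is the nonvanishing locus of a section of a line bundle on the affine scheme $X_h$, so it is affine.
\end{proof}

\section{Frobenius powers and adjoint divisors}\label{sect:frobenius}

\subsection{Elements of small degree near the socle}
We use three standard facts about an ideal $\fa$ of finite colength in a $d$-dimensional Noetherian local ring with infinite residue field \cite[Theorems 14.13 and 14.14]{Mat86}, \cite[\S11.2]{SH06}. First, $d$ general linear combinations $y_1,\ldots,y_d$ of generators of $\fa$ generate a reduction $\fq$ of $\fa$; in particular, there is $c_0$ with $\fa^{u+c_0}\subseteq\fq^u$ for all $u$. Second, $\fq$ and $\fa$ have the same multiplicity. Third, replacing each $y_i$ by $y_i^{a_i}$ multiplies this multiplicity by $a_1\cdots a_d$.

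\begin{proposition}\label{prop:socle}
Let $R$ be a finitely generated algebra of dimension $n$ over a field $k$ of characteristic $p>0$. Suppose that $R$ is the union of finite-dimensional subspaces $R_0\subseteq R_1\subseteq\cdots$ with $1\in R_0$ and $R_iR_j\subseteq R_{i+j}$. Let $\fm_1,\ldots,\fm_r$ be pairwise comaximal ideals of finite colength, let $\ell_1,\ldots,\ell_r$ be positive integers with sum $\ell+1$, and put $\fm=\prod\fm_i$ and $\fa=\prod\fm_i^{\ell_i}$. Let $b$ be a positive multiple of $\ell+1$ such that $R_1\to R/\fm_i^{b+2}$ is surjective for each $i$.

For each $q=p^e$, let $J_q$ be a proper ideal containing $\fa^{[q]}$. Then there is an integer $c$ such that for every $q$ there exist $j$ and $s\in R_j$ with
\[
  s\notin J_q,\qquad\fm^cs\subseteq J_q,\qquad bj\le(n+\ell)q+c.
\]
\end{proposition}

\begin{proof}
The hypotheses survive extension of $k$, and the condition $R_j\cap(J_q:\fm^c)\not\subseteq J_q$ can be checked after such an extension. We may therefore assume that $k$ is algebraically closed.

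Choose finite-dimensional subspaces $\Xi_i\subseteq\fm_i$ that generate the ideals $\fm_i$, and let $\Xi=\prod\Xi_i$. For $\xi=(\xi_i)\in\Xi$, set
\[
  b_i=\frac{b\,\ell_i}{\ell+1},\qquad\fb_\xi=\prod_{i=1}^r\bigl((\xi_i^{b_i})+\fm_i^b\bigr).
\]
Then $\sum b_i=b$ and $\fm^b\subseteq\fb_\xi\subseteq\fm$.

\begin{step}\label{step:pigeon}
There is $c_0$ such that $\fb_\xi^j\subseteq\fa^{[q]}$ for all $\xi$, $j$, $q$ with $bj\ge(n+\ell)q+c_0$.
\end{step}

Localize at one of the finitely many maximal ideals containing some $\fm_i$. There $\fm_i$ has a reduction with $n$ generators. A monomial of degree $(n-1+\ell_i)q$ in $n$ elements is divisible by the $q$-th power of a monomial of degree $\ell_i$. Hence, for some $c_0$ independent of $q$,
\begin{equation}\label{eq:pigeon}
  \fm_i^{(n-1+\ell_i)q+c_0}\subseteq(\fm_i^{\ell_i})^{[q]}.
\end{equation}
Locally, $\fb_\xi^j$ is the sum of the ideals $\xi_i^{b_iu}\fm_i^{b(j-u)}$ for $0\le u\le j$. If $b_iu\ge\ell_iq$, then $\xi_i^{b_iu}\in(\fm_i^{\ell_i})^{[q]}$. Otherwise $(b-b_i)u\le(\ell+1-\ell_i)q$, so
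\[
  b_iu+b(j-u)=bj-(b-b_i)u\ge(n-1+\ell_i)q+c_0,
\]
and \eqref{eq:pigeon} applies.

\begin{step}\label{step:weighted}
Call a quotient ring $B$ of $R$ separated if $\bigcap_j\fm^jB=0$. The finite-dimensional subspaces of a separated quotient are weighted spaces.
\end{step}

Let $B_j$ be the image of $R_j$. For nonzero $f\in B$ define the nonnegative integers
\[
  \ord_\xi(f)=\max\{j\mid f\in\fb_\xi^jB\},\qquad\deg(f)=\min\{j\mid f\in B_j\}.
\]
For a finite-dimensional subspace $V\subseteq B$ we have
\begin{equation}\label{eq:sums}
  \ord_\xi[V]=\sum_{j\ge1}\dim(V\cap\fb_\xi^jB),\qquad\deg[V]=\sum_{j\ge0}\dim\bigl(V/(V\cap B_j)\bigr).
\end{equation}
The first sum ends at an index independent of $\xi$, because $V\cap\fm^jB=0$ for $j\gg0$. The subspace $\fb_\xi^jB/\fm^{bj}B$ of the finite-dimensional space $B/\fm^{bj}B$ is spanned by finitely many vectors that depend polynomially on $\xi$. Since the rank of a polynomial matrix is maximal on a nonempty open set, $\ord_\xi[V]$ is constant for general $\xi$. For the same reason, $\dim_kB/\fb_\xi^jB$ takes its minimum value, which we call $g(j)$, for general $\xi$. Finally, only finitely many slopes occur among the subspaces of $V$, so their maximum is attained if $V\neq0$.

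\begin{step}\label{step:positive}
A separated quotient $B$ with $\dim_kB=\infty$ has a semistable subspace of positive slope.
\end{step}

Let $d$ be the largest Krull dimension of a localization of $B$ at a maximal ideal containing $\fm B$. We have $d\ge1$, since otherwise the ideals $\fm^jB$ would stabilize, hence vanish for large $j$, and $\dim_kB$ would be finite. Write $\dim_kB/\fm_i^jB=\lambda_ij^d+O(j^{d-1})$, and put $\lambda=\max_i\lambda_i>0$.

We first bound $h(j)=\dim_kB_j$ from below. By hypothesis, $R_1\cap\fm_i^a$ surjects onto $\fm_i^a/\fm_i^{a+1}$ for $0\le a\le b+1$. Taking products, $R_j\cap\fm_i^a$ does so for $0\le a\le(b+1)j$. Thus
\begin{equation}\label{eq:surj}
  R_j\longrightarrow R/\fm_i^{(b+1)j}\quad\text{is surjective for each $i$,}
\end{equation}
and so $h(j)\ge\lambda(b+1)^dj^d-O(j^{d-1})$.

Next we bound $g(j)$ from above, for which one value of $\xi$ suffices. For each $i$, choose $\xi_i,y_2,\ldots,y_d\in\Xi_i$ that generate a reduction of $\fm_i$ in every $d$-dimensional localization of $B$ at a maximal ideal containing $\fm_iB$. In such a localization, $\fb_\xi$ contains $(\xi_i^{b_i},y_2^b,\ldots,y_d^b)$, whose multiplicity is $b_ib^{d-1}$ times that of $\fm_i$. Therefore
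\[
  g(j)\le\sum_ib_ib^{d-1}\lambda_ij^d+O(j^{d-1})\le\lambda b^dj^d+O(j^{d-1}).
\]

It follows that $h(j)-g(j+1)\to\infty$. By \eqref{eq:sums},
\[
  \ord[B_N]-\deg[B_N]\ge\sum_{j=1}^N\bigl(h(N)-g(j)\bigr)-\sum_{j=0}^{N-1}\bigl(h(N)-h(j)\bigr)=\sum_{j=0}^{N-1}\bigl(h(j)-g(j+1)\bigr),
\]
which is positive for $N\gg0$. A subspace of $B_N$ of maximal slope is as required.

\begin{step}
End of the proof.
\end{step}

Each $R/J_q$ is nonzero, finite-dimensional, and killed by a power of $\fm$. Choose a subspace $W_q\subseteq R/J_q$ of maximal slope. Then $\mu(W_q)\ge\mu(k\cdot1)\ge0$. Put
\[
  I=\bigcap_q\Ann_R(W_q),\qquad B=R/I.
\]
The quotient $B$ is separated, because each $\Ann_R(W_q)$ contains a power of $\fm$.

Suppose that $\dim_kB=\infty$. Step \ref{step:positive} gives a semistable $U\subseteq B$ with $\mu(U)>0$. By the definition of $I$, the multiplication $U\times W_q\to R/J_q$ is well defined for every $q$ and nonzero for some $q$. It satisfies the inequalities of Lemma \ref{lem:slope}, since $\fb_\xi^i\fb_\xi^j=\fb_\xi^{i+j}$ and $R_iR_j\subseteq R_{i+j}$. The lemma yields a subspace of $R/J_q$ of slope greater than $\mu(W_q)$, which is a contradiction.

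So $B$ is finite-dimensional and separated. Hence $\fm^c\subseteq I$ for some $c\ge c_0$, and $\fm^cW_q=0$ for all $q$. Given $q$, take $\xi$ general and a basis of $W_q$ adapted to both $\ord_\xi$ and $-\deg$. As $\mu(W_q)\ge0$, some basis vector $\bar s$ has $j\coloneqq\deg(\bar s)\le\ord_\xi(\bar s)$. Since $\bar s\ne0$, Step \ref{step:pigeon} gives $bj<(n+\ell)q+c_0$. Any lift $s\in R_j$ of $\bar s$ has the required properties.
\end{proof}

\begin{remark}\label{rem:onepoint}
For $r=1$, slopes are unnecessary and \S\ref{sect:slopes} can be skipped. By \eqref{eq:pigeon} and \eqref{eq:surj}, the space $R_j$ surjects onto $R/J_q$ as soon as $bj\ge(n+\ell)q+c_0$, so one takes for $s$ a lift of a nonzero socle element.
\end{remark}

\subsection{The trace of Frobenius}
We allow finite subschemes in place of points, because a closed point may split after reduction modulo $p$.

\begin{proposition}\label{prop:trace}
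Let $L$ be a Cartier divisor on a projective scheme $X$ of pure dimension $n$ over an $F$-finite field $k$ of characteristic $p>0$. Let $Z_1,\ldots,Z_r$ be disjoint finite closed subschemes whose ideals $\fm_i$ satisfy the conclusion of Corollary \ref{cor:setup}. For positive integers $\ell_i$ with sum $\ell+1$, put
\[
  M=\bigoplus_iM_i,\qquad M_i=H^0\bigl(X,\omega_X(L)\otimes\cO_X/\fm_i^{\ell_i}\bigr).
\]
Let $\varphi\colon M\to k$ be a linear form that vanishes on the image of $S^0(X,\omega_X(L))$. If $X$ is $F$-injective along $Z_i$, then $\varphi$ vanishes on $M_i$.
\end{proposition}

\begin{proof}
Put $R=\Gamma(X_\theta,\cO_X)$, and let $R_j\subseteq R$ consist of the functions $\tilde s/\theta^j$ with $\tilde s\in H^0(X,\cO_X(jmL))$. By \ref{it:jets} and \ref{it:affine}, we are in the setting of Proposition \ref{prop:socle}, whose notation $\fm$ and $\fa$ we keep. Write $\Gamma_a=\Gamma(X_\theta,\omega_X(aL))$, so that $M=\Gamma_1/\fa\Gamma_1$. Define
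\[
  \varphi_q\colon\Gamma_q\xrightarrow{\ \Phi^e\ }\Gamma_1\longrightarrow M\xrightarrow{\ \varphi\ }k,\qquad J_q=\{f\in R\mid\varphi_q(f\Gamma_q)=0\}.
\]
Then $J_q$ is an ideal containing $\fa^{[q]}$. The image of $\Gamma_q$ in $M$ is an $R$-submodule, and it contains $M_i$ because $\Phi^e$ is surjective along $Z_i$.

Suppose that $\varphi(M_i)\ne0$. Then every $J_q$ is proper. Take $c$, and for each $q$ take $j$ and $s=\tilde s/\theta^j$, from Proposition \ref{prop:socle}. Since $b>m(n+\ell)$, the integer $a=q-mj$ tends to infinity with $q$. The additive map
\[
  \Gamma_a\longrightarrow k,\qquad\sigma\longmapsto\varphi_q(\tilde s\sigma)
\]
is nonzero because $s\notin J_q$, and it kills $\fm^c\Gamma_a$ because $\fm^cs\subseteq J_q$. For $q\gg0$ it also kills every global section $\sigma$, since then $\Phi^e(\tilde s\sigma)\in S^0(X,\omega_X(L))$.

This is a contradiction, because $H^0(X,\omega_X(aL))\to\Gamma_a/\fm^c\Gamma_a$ is surjective for all $a\gg0$. Indeed, fix $0\le a_0<m$. Multiplication by $\theta^u$ identifies $\Gamma_{a_0}$ with $\Gamma_{a_0+mu}$. For $u\gg0$, it carries lifts of a $k$-basis of the finite-dimensional space $\Gamma_{a_0}/\fm^c\Gamma_{a_0}$ to restrictions of global sections.
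\end{proof}

\subsection{Jet ampleness of adjoint divisors}
It remains to reduce to an $F$-finite ground field.

\begin{proof}[Proof of Theorem A]
Write $Z=\{x_1,\ldots,x_r\}$, fix integers $\ell_i\ge0$ with sum $\ell+1$, and discard the points with $\ell_i=0$. Choose $m$, $b$ and $\theta$ by Corollary \ref{cor:setup}, and define $M=\bigoplus M_i$ as in Proposition \ref{prop:trace}.

If $k$ is $F$-finite of characteristic $p>0$, that proposition shows that no nonzero linear form on $M$ vanishes on the image of $S^0(X,\omega_X(L))$. Hence this space surjects onto $M$, and so does $H^0(X,\omega_X(L))$.

If $k$ is any field of characteristic $p>0$, then $X$, $L$, the $x_i$ and $\theta$ are defined over a finitely generated subfield $k_0$, which is $F$-finite. Conditions \ref{it:jets} and \ref{it:affine} descend to $k_0$. So does $F$-injectivity, since the local cohomology modules over $k_0$ inject into those over $k$ compatibly with Frobenius. Thus $H^0(X,\omega_X(L))\to M$ is surjective over $k_0$, and hence over $k$ by flat base change.

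Finally let $k$ have characteristic zero. Suppose that a linear form $\varphi$ on $M$ kills the image of $H^0(X,\omega_X(L))$ and is nonzero on some $M_i$. Spread out $X$, $L$, the points, $\theta$, $\omega_X$ and $\varphi$ over a finitely generated $\ZZ$-algebra $T\subseteq k$. By generic freeness and generic base change, after inverting an element of $T$ the following hold on every closed fiber:
\begin{itemize}
\item the fiber has pure dimension $n$, and the points specialize to disjoint finite subschemes $Z_1,\ldots,Z_r$ satisfying \ref{it:jets} and \ref{it:affine};
\item $\omega_X$, $H^0(X,\omega_X(L))$ and the summands of $M$ specialize to the corresponding objects of the fiber;
\item $\varphi$ kills the global sections and is nonzero on $M_i$.
\end{itemize}
Some closed fiber is $F$-injective along $Z_i$, and its ground field is finite. This contradicts Proposition \ref{prop:trace}.
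\end{proof}

\section{Effective jet ampleness}\label{sect:effective}

\subsection{A lower bound on surfaces}
The following is the argument of Bauer and Szemberg \cite[Theorem 4.1]{BS11}, also used in \cite[\S5.1]{Mur24}, except that we retain the term $L\cdot C$. See \cite{Ros26} for a different approach to such bounds.

\begin{lemma}\label{lem:surface}
Let $L$ be an ample divisor on a smooth projective surface $X$ over an algebraically closed field. Then $P=K_X+4L$ is ample, and $\varepsilon(P;x)\ge1$ for every closed point $x$.
\end{lemma}

\begin{proof}
By the cone theorem \cite{Mor82}, $K_X+3L$ is nef, so $P$ is ample. Let $C$ be an integral curve of multiplicity $\kappa\ge1$ at $x$, and put $d=P\cdot C$. The Hodge index theorem gives $C^2\le d^2$, and $K_X\cdot C\le d-4$. By adjunction,
\[
  \kappa(\kappa-1)\le2p_a(C)=2+C^2+K_X\cdot C<d(d+1).
\]
Hence $\kappa\le d$. Since $\varepsilon(P;x)$ is the infimum of the ratios $d/\kappa$, the lemma follows.
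\end{proof}

\subsection{Effective bounds}

\begin{proof}[Proof of Theorem B]
In both cases $\varepsilon(P;x)\ge1$ for all $x$, by \cite[Example 5.1.18]{Laz04} or by Lemma \ref{lem:surface}. Taking $f$ to be the identity in Definition \ref{def:moving}, we obtain
\[
  \varepsilon\bigl(\lVert(n+\ell)P+A\rVert;x\bigr)\ge(n+\ell)\,\varepsilon(P;x)+\varepsilon(A;x)>n+\ell,
\]
so Theorem A applies.
\end{proof}

\begin{remark}
On a surface, the choice $A=(2+\ell)P+L$ gives the divisor $K_X+(4+2\ell)K_X+(17+8\ell)L$ of \cite[Theorem D]{Mur24}. Over the complex numbers, \cite[Theorem E]{Mur24} is the case $P=K_X+mL$, with $m$ in a range where this divisor is known to be ample and globally generated. The freeness theorem of the preprint \cite{OAI26}, which is not used above, extends that range to all $m\ge n+2$.
\end{remark}

\begin{thebibliography}{ELMNP09}

\bibitem[AZ22]{AZ22} H. Abban and Z. Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022), e15.

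\bibitem[And11]{And11} Y. Andr\'e, \emph{On nef and semistable hermitian lattices, and their behaviour under tensor product}, Tohoku Math. J. \textbf{63} (2011), 629--649.

\bibitem[AS95]{AS95} U. Angehrn and Y.-T. Siu, \emph{Effective freeness and point separation for adjoint bundles}, Invent. Math. \textbf{122} (1995), 291--308.

\bibitem[BS11]{BS11} Th. Bauer and T. Szemberg, \emph{On the Seshadri constants of adjoint line bundles}, Manuscripta Math. \textbf{135} (2011), 215--228.

\bibitem[BS93]{BS93} M. C. Beltrametti and A. J. Sommese, \emph{On $k$-jet ampleness}, Complex analysis and geometry, Plenum, 1993, 355--376.

\bibitem[BJ20]{BJ20} H. Blum and M. Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020), 107062.

\bibitem[Dem92]{Dem92} J.-P. Demailly, \emph{Singular Hermitian metrics on positive line bundles}, Lecture Notes in Math. 1507, Springer, 1992, 87--104.

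\bibitem[ELMNP09]{ELMNP09} L. Ein, R. Lazarsfeld, M. Musta\c{t}\u{a}, M. Nakamaye, and M. Popa, \emph{Restricted volumes and base loci of linear series}, Amer. J. Math. \textbf{131} (2009), 607--651.

\bibitem[Fal95]{Fal95} G. Faltings, \emph{Mumford-Stabilit\"at in der algebraischen Geometrie}, Proceedings of the ICM (Z\"urich, 1994), Birkh\"auser, 1995, 648--655.

\bibitem[FW94]{FW94} G. Faltings and G. W\"ustholz, \emph{Diophantine approximations on projective spaces}, Invent. Math. \textbf{116} (1994), 109--138.

\bibitem[FO18]{FO18} K. Fujita and Y. Odaka, \emph{On the K-stability of Fano varieties and anticanonical divisors}, Tohoku Math. J. \textbf{70} (2018), 511--521.

\bibitem[Hel97]{Hel97} S. Helmke, \emph{On Fujita's conjecture}, Duke Math. J. \textbf{88} (1997), 201--216.

\bibitem[Kem78]{Kem78} G. R. Kempf, \emph{Instability in invariant theory}, Ann. of Math. \textbf{108} (1978), 299--316.

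\bibitem[Laz04]{Laz04} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[Mat86]{Mat86} H. Matsumura, \emph{Commutative ring theory}, Cambridge Univ. Press, 1986.

\bibitem[Mor82]{Mor82} S. Mori, \emph{Threefolds whose canonical bundles are not numerically effective}, Ann. of Math. \textbf{116} (1982), 133--176.

\bibitem[Mur18]{Mur18} T. Murayama, \emph{Frobenius--Seshadri constants and characterizations of projective space}, Math. Res. Lett. \textbf{25} (2018), 905--936.

\bibitem[Mur24]{Mur24} T. Murayama, \emph{Moving Seshadri constants and effective Fujita-type conjectures}, arXiv:2408.06530.

\bibitem[MS14]{MS14} M. Musta\c{t}\u{a} and K. Schwede, \emph{A Frobenius variant of Seshadri constants}, Math. Ann. \textbf{358} (2014), 861--878.

\bibitem[OAI26]{OAI26} OpenAI, \emph{Fujita's freeness conjecture}, preprint, September 23, 2026, \url{https://github.com/openai/math}.

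\bibitem[R\"os26]{Ros26} L. R\"osler, \emph{On Seshadri constants of adjoint divisors on surfaces and threefolds in arbitrary characteristic}, arXiv:2601.16094.

\bibitem[Sch14]{Sch14} K. Schwede, \emph{A canonical linear system associated to adjoint divisors in characteristic $p>0$}, J. Reine Angew. Math. \textbf{696} (2014), 69--87.

\bibitem[SH06]{SH06} I. Swanson and C. Huneke, \emph{Integral closure of ideals, rings, and modules}, Cambridge Univ. Press, 2006.

\bibitem[Tot96]{Tot96} B. Totaro, \emph{Tensor products in $p$-adic Hodge theory}, Duke Math. J. \textbf{83} (1996), 79--104.

\end{thebibliography}
\end{document}
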